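\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The multiplicity bound for the theta divisor]{A short proof of the multiplicity bound for the theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codogni, Grushevsky and Sernesi bounded the multiplicities of a theta divisor along the components of its singular locus in terms of the degree of the Gauss map. We give a short proof of their theorem. We count the components of the singular locus together with the points of one fibre of the Gauss map, and state the bound for all subvarieties of the theta divisor. It then follows by induction on the dimension.
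\end{abstract}
\maketitle

\section{Introduction}
Let $(A,\Theta)$ be an indecomposable principally polarised complex abelian variety (ppav) of dimension $g$. The divisor $\Theta$ is ample, reduced and irreducible, and $\Theta^g=g!$. Sending a smooth point of $\Theta$ to its tangent hyperplane, translated to the origin, defines the Gauss map
$$
 \calG=[\partial_1\theta:\ldots:\partial_g\theta]\colon\Theta\dashrightarrow\PP^{g-1},
$$
which is dominant and hence has a finite degree. For these classical facts see~\cite[Chapter~4]{BL}.

For a subvariety $V\subset A$ write $\deg_V\Theta:=\Theta^{\dim V}\cdot V$. The purpose of this note is to give a short proof of the main result of~\cite{CGS}.

\begin{thm}[Codogni, Grushevsky, Sernesi]\label{thm:main}
Let $(A,\Theta)$ be an indecomposable ppav of dimension $g\ge3$. Let $V_i$, for $i\in I$, be the irreducible components of $\Sing(\Theta)$ with their reduced structure, let $d_i$ be the dimension of $V_i$, and let $m_i$ be the vanishing order of the theta function along $V_i$. Then
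$$
 \sum_{i\in I}m_i(m_i-1)^{g-d_i-1}\deg_{V_i}\Theta\ \le\ g!-\deg\calG\ \le\ g!-4.
$$
\end{thm}

Two observations give the first inequality. The first is that $\deg\calG$ belongs inside the sum. For suitable coordinates, the common zero set on $\Theta$ of the $g-1$ derivatives $\partial_1\theta,\ldots,\partial_{g-1}\theta$ has as components the $V_i$ and $\deg\calG$ further points. The claim is thus that a weighted count of these components is at most the degree $g!$ of $\Theta$. The second observation is that such a count can be attached to every subvariety $Z\subseteq\Theta$. Cutting $Z$ with any one of these derivatives that does not vanish identically on it preserves the degree, and can only increase the count. When no such derivative is left, the count is trivially at most the degree.

\subsection*{Related results and methods}
The proof in~\cite{CGS} has four steps. The difference $g!-\deg\calG$ is expressed by means of the Vogel cycles of a generic sequence of sections (Theorem~2.2 there). The Samuel multiplicity of an ideal is computed as a length, using generic reductions, the Cohen--Macaulay property and Koszul homology (Proposition~2.5). This identifies certain coefficients of the Vogel cycles with Samuel multiplicities of the Jacobian ideal (Corollary~2.6), and these are finally bounded from below (Proposition~3.2). Our argument omits the first three steps. Of the fourth it needs only the underlying inequality for a single equation, which comes from one exact sequence (Lemma~\ref{lm:local}). For the bound $\deg\calG\ge4$ we keep the idea of~\cite[Lemma~3.1]{CGS}, and write out the details.

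The individual tools are old. Cutting by one hypersurface at a time is the standard elementary proof of the refined B\'ezout inequality, see~\cite[Chapter~8 and Example~12.3.1]{Fulton}, and it also underlies Vogel's algorithm. The closest use of it that we know is by Liu~\cite[Section~3]{Liu}, who follows multiplicities through trees of successive intersections in projective space, in order to count singular points of hypersurfaces over finite fields. Related degree bounds for base loci and multiplicity loci are proved in~\cite{ELN} and~\cite[Section~3]{EL}. For a finite base locus, the points of a fibre are counted together with the base points already in~\cite[Remark~2.8]{CGS}. What we add is the inductive statement, Proposition~\ref{prop:bezout}, which handles the fibre and the components of all dimensions at once.

By Lagrangian specialisation, Podelski~\cite[Corollary~2.8]{Podelski} obtains a different upper bound for $\deg\calG$, involving the degrees of the conormal varieties of the $V_i$. For bounds on the multiplicities of points of $\Theta$ obtained from Hodge ideals, see~\cite{MuPo} and~\cite{MePo}.

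\section{Generalities about degrees and multiplicities}
Varieties are complex, reduced and irreducible, and subvarieties are closed. We recall the two additivity formulas that we use.

Let $L$ be a line bundle on a projective variety $Z$, and put $\deg_ZL:=c_1(L)^{\dim Z}\cdot Z$. A non-zero section $s$ of $L$ has a divisor $\sum_ka_kZ_k$, where the $Z_k$ are the components of its zero set and $a_k:=\ell(\calO_{Z,Z_k}/(s))$; here $\ell$ denotes length. If $\dim Z>0$, the definition of the first Chern class~\cite[Section~2.5]{Fulton} gives
\begin{equation}\label{eq:degree}
 \deg_ZL=\sum_ka_k\deg_{Z_k}L.
\end{equation}

If $(R,\m)$ is a Noetherian local ring of dimension $c$, then for large $t$ the length $\ell(R/\m^t)$ is a polynomial in $t$ with leading term $e(R)\,t^c/c!$. The multiplicity $e(R)$ so defined satisfies
\begin{equation}\label{eq:additive}
 e(R)=\sum_\p\ell(R_\p)\,e(R/\p),
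\end{equation}
where $\p$ runs over the primes with $\dim R/\p=c$, see~\cite[Theorem~14.7]{Matsumura}.

For a subvariety $V\subseteq Z$ we put $\mult_VZ:=e(\calO_{Z,V})$. This equals $1$ if $V=Z$, or if $V$ is a smooth point of $Z$. A section \emph{vanishes to order at least $\mu$ along $V$} if in a local trivialisation it lies in the $\mu$-th power of the maximal ideal of $\calO_{Z,V}$. This property is preserved by restriction to any subvariety containing $V$.

The following lemma is well known, compare~\cite[Theorem~14.9]{Matsumura}.

\begin{lm}\label{lm:local}
If a non-zero section $s$, with divisor $\sum_ka_kZ_k$, vanishes to order at least $\mu\ge1$ along $V\subset Z$, then
$$
 \sum_{k:\,Z_k\supseteq V}a_k\mult_VZ_k\ \ge\ \mu\,\mult_VZ.
$$
\end{lm}
\begin{proof}
Let $(R,\m)$ be the local ring $\calO_{Z,V}$, let $c$ be its dimension, and view $s$ as an element of $\m^\mu$. The exact sequence
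$$
 R/\m^{t-\mu}\xrightarrow{\ \cdot s\ }R/\m^t\longrightarrow R/(\m^t+sR)\longrightarrow0
$$
gives $\ell(R/(\m^t+sR))\ge\ell(R/\m^t)-\ell(R/\m^{t-\mu})$. For large $t$ the right-hand side is a polynomial with leading term $\mu\,e(R)\,t^{c-1}/(c-1)!$. As $R/sR$ has dimension $c-1$, we get $e(R/sR)\ge\mu\,e(R)$. By~\eqref{eq:additive}, $e(R/sR)$ is the sum in the statement.
\end{proof}

\begin{prop}[Weighted B\'ezout inequality]\label{prop:bezout}
Let $L$ be an ample line bundle on a projective variety $X$, and let $F$ be the common zero set of sections $s_1,\ldots,s_r$ of $L$. For each irreducible component $V$ of $F$, let $\mu_V\ge1$ be an integer such that all $s_j$ vanish to order at least $\mu_V$ along $V$. Then every subvariety $Z\subseteq X$ satisfies
$$
 \deg_ZL\ \ge\ \sum_{V\subseteq Z}\mu_V^{\dim Z-\dim V}\,\mult_VZ\,\deg_VL,
$$
where the sum is over those components of $F$ that are contained in $Z$.
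\end{prop}
\begin{proof}
We use induction on $\dim Z$. If $Z$ is a point, or if $Z\subseteq F$, then a component of $F$ contained in $Z$ must equal $Z$. The sum is then either empty or equal to $\deg_ZL$, and the inequality holds since $\deg_ZL>0$.

Otherwise some $s_j$ does not vanish identically on $Z$. Let $\sum_ka_kZ_k$ be the divisor of $s_j|_Z$. Applying in turn~\eqref{eq:degree}, the inductive hypothesis for each $Z_k$, and Lemma~\ref{lm:local}, we obtain
\begin{align*}
 \deg_ZL&=\sum_ka_k\deg_{Z_k}L\\
 &\ge\sum_{V\subseteq Z}\mu_V^{\dim Z-1-\dim V}\Big(\sum_{k:\,Z_k\supseteq V}a_k\mult_VZ_k\Big)\deg_VL\\
 &\ge\sum_{V\subseteq Z}\mu_V^{\dim Z-\dim V}\,\mult_VZ\,\deg_VL.\qedhere
\end{align*}
\end{proof}

\begin{example}
Take $Z=X=\PP^n$, $L=\calO(\mu)$, and the sections $x_1^\mu,\ldots,x_c^\mu$ with $c\le n$. Then $F$ is a linear space of codimension $c$ and of $L$-degree $\mu^{n-c}$. With $\mu_F=\mu$, both sides of the inequality equal $\mu^n$, so the exponent cannot be increased.
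\end{example}

\section{The bound for theta divisors}
We now return to the ppav $(A,\Theta)$, and begin with the second inequality of Theorem~\ref{thm:main}.

\begin{lm}\label{lm:four}
If $(A,\Theta)$ is indecomposable and $g\ge3$, then $\deg\calG\ge4$.
\end{lm}
\begin{proof}
After a translation, $\Theta$ is preserved by $\iota\colon z\mapsto-z$. This involution acts non-trivially on $\Theta$, and $\calG\circ\iota=\calG$. Hence $\deg\calG$ is even. Suppose that it is $2$, so that $\CC(\PP^{g-1})$ is the field of $\iota$-invariant rational functions on $\Theta$.

Since $\dim\Theta\ge2$, some constant $2$-form $\omega$ on $A$ has non-zero restriction to the smooth locus of $\Theta$. This restriction is $\iota$-invariant, so it equals $\calG^*\eta$ for a rational $2$-form $\eta\ne0$ on $\PP^{g-1}$. Projective space carries no non-zero holomorphic $2$-form, so $\eta$ has a pole along some prime divisor $D$.

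Let $Y$ be a resolution of the graph of $\calG$, with projection $q\colon Y\to\PP^{g-1}$, and let $E\subset Y$ be a prime divisor with $q(E)=D$. At a general point of $E$, the map $q$ is given in suitable local coordinates by $x_1=y_1^b$ and $x_j=y_j$ for $j>1$, where $D=\{x_1=0\}$. A pole of $\eta$ of order $k\ge1$ therefore gives a pole of $q^*\eta$ of order at least $bk-(b-1)\ge1$. But $q^*\eta$ is the pull-back of $\omega$ by the morphism $Y\to A$, and so it is holomorphic. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a general point $p\in\PP^{g-1}$, so that its fibre $\calG^{-1}(p)$ in the smooth locus of $\Theta$ consists of $\deg\calG$ distinct points. Choose linear coordinates on the universal cover of $A$ such that $p=[0:\ldots:0:1]$. The derivatives
$$
 s_j:=\partial_j\theta|_\Theta,\qquad j=1,\ldots,g-1,
$$
are sections of the ample line bundle $L:=\calO(\Theta)|_\Theta$: in a local trivialisation of $\calO(\Theta)$ in which $\theta$ is a regular function $f$, the section $s_j$ is $\partial_jf|_\Theta$. Their common zero set is
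$$
 F=\Sing(\Theta)\sqcup\calG^{-1}(p).
$$
Its irreducible components are thus the $V_i$ and the points of $\calG^{-1}(p)$.

For a point $x\in\calG^{-1}(p)$ we take $\mu_x=1$, and we have $\mult_x\Theta=\deg_xL=1$. For $V_i$ we take $\mu_{V_i}=m_i-1\ge1$. This is allowed: if $\n$ is the maximal ideal of $\calO_{A,V_i}$, then $f\in\n^{m_i}$, and so $\partial_jf\in\n^{m_i-1}$ by the Leibniz rule. Moreover $\mult_{V_i}\Theta\ge m_i$, by Lemma~\ref{lm:local} applied to the section $\theta$ on $A$.

Proposition~\ref{prop:bezout} for $Z=X=\Theta$ now gives
$$
 g!=\deg_\Theta L\ \ge\ \deg\calG+\sum_{i\in I}(m_i-1)^{g-1-d_i}\,m_i\,\deg_{V_i}\Theta.
$$
This is the first inequality, and the second is Lemma~\ref{lm:four}.
\end{proof}

\begin{rem}
The induction discards every subvariety that lies in $F$ without being a component of $F$, and it remembers only the vanishing orders of the $s_j$. It therefore does not yield the exact formula for $g!-\deg\calG$ of~\cite[Theorem~2.2]{CGS}, or the intermediate bound by Samuel multiplicities of~\cite[Corollary~2.6]{CGS}. Theorem~\ref{thm:main} requires neither.
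\end{rem}

\end{document}
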